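# Linking numbers are the only obstruction to local potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholz, Ciolli, Ruzzi and Vasselli proved that if closed two-form quantum fields have a nonzero linking commutator, then they have no local potentials and the theory contains massless states. We prove the converse of the first implication for arbitrary, possibly interacting, Wightman theories. If the linking commutators vanish, all Wightman functions lift to tempered, translation covariant, mutually local potentials on an indefinite metric space. We also make the second implication quantitative: the rank of the linking matrix gives a sharp lower bound for the number of massless polarizations. Both results are proved in every dimension $D\ge4$, without Lorentz covariance.

## 1. Introduction

### 1.1 Previous results

Roberts [1] observed that the free electromagnetic field and its Hodge dual have no mutually local potentials. Building on [2], Buchholz, Ciolli, Ruzzi and Vasselli [3] proved the following for closed two-forms in four dimensions.

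- Commutators of fluxes with spacelike separated boundaries are central. For spatial loops they are proportional to the linking number.
- If such a commutator is nonzero, there are no local potentials, even with an indefinite metric.
- If such a commutator is nonzero, there are massless states. This is their main theorem.

Later extensions assume Lorentz covariance. Delacrétaz, Hofman and Mathys [4] derived a massless pole from the corresponding mixed anomaly in any dimension. Benedetti, Casini and Magán [5] classified the two-point functions of a linked pair $F,G$ in any dimension. They obtained the bound $a_Fa_G\ge1$ on the massless spectral weights. Under assumptions on the ultraviolet limit they also argue that a free sector exists, a question we do not address. Without Lorentz invariance, higher-form Goldstone modes have been counted within effective field theory [6].

Concerning the existence of potentials, Pohlmeyer [7] treated closed one-forms with a mass gap, and Bongaarts [8] described gauges as extensions of the Wightman functional. I know of no earlier general theorem producing local potentials for closed Wightman forms of degree at least two.

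### 1.2 Setting

Let $D\ge4$ and $s=D-1$. Write $x=(x^0,\mathbf x)\in\mathbb R^D$, and write $x\perp y$ for spacelike separation. We assume the Wightman axioms [9] for hermitian Bose fields, except Lorentz covariance. Thus the fields are tempered, mutually local and translation covariant. The spectrum lies in the closed forward cone $\overline V_+$, and the vacuum $\Omega$ is unique and cyclic.

Among the fields we single out closed forms $F_a$ of degrees $1\le p_a\le D-2$. The remaining fields are denoted $\Phi$. Subtracting constants, we assume $\langle\Omega,F_a\Omega\rangle=0$.

Let $d^\top$ be the transpose of $d$, so that $(dA)(f)=A(d^\top f)$. A pair $(f,g)$ of compactly supported test forms is **separated** if $\operatorname{supp}d^\top f\perp\operatorname{supp}d^\top g$. The causal commutators of [3] are the operators $[F_a(f),F_b(g)]$ for separated pairs.

Forms in several variables take values in ordinary tensor products, so exterior derivatives in different variables commute. Let $\Lambda^m$ be the space of constant *spatial* $m$-forms, and let $*$ be the spatial Hodge star. For $2\le p\le D-2$ put

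$$
\varepsilon_m=\sum_{|M|=m}dx^M\otimes *dy^M,\qquad
\kappa(\mathbf q)=(\mathbf q\wedge\otimes1)\,\varepsilon_{p-1},\qquad
L(x,y)=\kappa(\nabla_x)\,\delta(\mathbf x-\mathbf y).
$$

The kernel $L=d_x[\delta(\mathbf x-\mathbf y)\varepsilon_{p-1}]$ has bidegree $(p,D-p)$ and does not depend on $x^0,y^0$. Define

$$\ell(f,g)=L(f\otimes g).$$

Suppose $f,g$ are mollified integration currents of surfaces $\Sigma,\Sigma'$ with spacelike separated boundaries. Then $\ell(f,g)$ is, up to an orientation convention, the intersection number of the spatial projections of $\partial\Sigma$ and $\Sigma'$. This is the linking number of the projected boundaries. For $D=4$ and $p=2$, $\ell$ is symmetric: it is the Gauss integral of the time-integrated spatial parts of $d^\top f$ and $d^\top g$.

We fix a **standard pair** as follows. At time zero take the unit disc in the coordinates $x^1,\dots,x^p$ centred at the unit vector $e_p$, and the unit disc in $x^p,\dots,x^s$ centred at $0$. Their boundaries are disjoint, and the first boundary crosses the second disc exactly once. Orienting and mollifying gives a separated pair with $\ell(f,g)=1$. This value does not change under small translations of $f$.

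**Definition.** The $F_a$ **have local potentials** if there are a vector space with a nondegenerate hermitian form, a vector $\widetilde\Omega$, and hermitian tempered fields $A_a,\widetilde\Phi$ on this space such that:

1. all these fields commute at spacelike separation;
2. translations act by isometries, fix $\widetilde\Omega$, and transform the fields covariantly;
3. all vacuum expectation values of $(dA_a,\widetilde\Phi)$ equal those of $(F_a,\Phi)$.

As in the Gupta–Bleuler formalism, the original theory is recovered from the subspace generated by $dA_a$ and $\widetilde\Phi$ by dividing out null vectors.

### 1.3 Results

**Theorem 1 (linking formula).** If $p_a+p_b=D$, there is $Z_{ab}\in\mathbb R$ such that

$$[F_a(f),F_b(g)]=iZ_{ab}\,\ell(f,g)\,1$$

for every separated pair $(f,g)$. If $p_a+p_b<D$, these commutators vanish.

We set $Z_{ab}=0$ when $p_a+p_b\neq D$, and call $Z$ the linking matrix.

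**Theorem 2 (existence of local potentials).** Suppose that all $p_a\le D/2$. Then the $F_a$ have local potentials if and only if $Z=0$.

For the next theorem, consider finitely many $F_a$ with degrees in $\{p,D-p\}$, where $2\le p\le D/2$. Put $\nu=\binom{D-2}{p-1}$. Let $\mathbf F$ be the column of all purely spatial components of these forms. Let $\Pi_0$ be the spectral projection of the translations onto $\partial V_+\setminus\{0\}$.

**Theorem 3 (counting massless states).** There are polynomial matrices $R,S$ such that

$$
\langle\Omega,\mathbf F(x)\,\Pi_0\,\mathbf F(0)^{\mathsf T}\Omega\rangle
=\int\frac{d\mathbf q}{(2\pi)^s\,2|\mathbf q|}\,e^{-i|\mathbf q|x^0+i\mathbf q\cdot\mathbf x}\,Q(\mathbf q),
\qquad Q=R+|\mathbf q|S .
$$

**(a)** For almost every $\mathbf q$,

$$\operatorname{rank}Q(\mathbf q)\ge\tfrac{\nu}{2}\operatorname{rank}Z .$$

Hence the translation representation contains at least this many copies of $L^2(\partial V_+,d\mathbf q/|\mathbf q|)$. We call these copies massless polarizations.

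**(b)** For every unit vector $\mathbf n$, the limits $\zeta_a(\mathbf n)=\nu^{-1}\lim_{\lambda\to0}\lambda^{-2}\operatorname{tr}R_{aa}(\lambda\mathbf n)$ exist, and

$$\zeta_a(\mathbf n)\,\zeta_b(\mathbf n)\ge Z_{ab}^2 .$$

Both bounds are attained.

In the setting of [3] these theorems give the following.

**Corollary 4.** Let $F_1,\dots,F_N$ be closed two-forms in $D=4$. Then $Z$ is antisymmetric, say of rank $2m$. The theory has at least $2m$ massless polarizations. The largest dimension of a subspace of $\mathbb R^N$ whose linear combinations of the $F_a$ jointly have local potentials is exactly $N-m$. In particular, every single closed two-form has a potential that is local relative to itself and to all other fields.

**What is new.** The main result is the "if" part of Theorem 2. It shows that a two-point condition removes the obstructions in all $n$-point functions. Theorem 3(a) replaces the existence statement in the main theorem of [3] by a sharp count. Theorem 3(b) removes Lorentz covariance from the bound of [5] in degrees $2,\dots,D-2$. Theorem 1 extends the linking formula of [3] to arbitrary test forms and to higher dimensions.

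**What is not claimed.** We do not assert Lorentz covariance, the spectrum condition or a Krein topology on the indefinite metric space. The obstruction in [3] uses none of these. Positivity cannot be required in general; see the end of Section 4.

## 2. Local families

We treat all orderings of a Wightman function at once.

Let $X$ be a finite set and $I\subset X$. Each $i\in X$ carries a variable $x_i\in\mathbb R^D$ and a finite-dimensional space $E_i$. A **family** $w=(w_\pi)$ assigns to every ordering $\pi$ of $I$ a tempered distribution on $(\mathbb R^D)^X$ with values in $\bigotimes E_i$, invariant under simultaneous translations. If $I$ is empty, a family is a single such distribution.

A family is **local** if $w_\pi=w_{\pi'}$ on $\{x_i\perp x_j\}$ whenever $\pi'$ arises from $\pi$ by swapping adjacent entries $i,j$. The Wightman functions of any finite list of fields form a local family with $I=X$.

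Fix $k\in I$, and let $\hat\pi$ denote $\pi$ with $k$ deleted. Define

$$w^0_\pi=w_{k\hat\pi},$$

which moves $k$ to the first position. If $w$ is local, so is $w^0$. Since $w^0$ does not depend on the position of $k$, it can also be regarded as a local family with $I$ replaced by $I\setminus\{k\}$. Let $\mathcal K_k$ denote the local families with $w^0=0$. The map $w\mapsto w-w^0$ projects onto $\mathcal K_k$ and commutes with derivatives.

A family with $w^0=0$ is equivalent to the collection of its **jumps**

$$c_{j,\sigma}=w_{\cdots jk\cdots}-w_{\cdots kj\cdots}.$$

Here $j\in I\setminus\{k\}$, $\sigma$ is an ordering of $I\setminus\{k\}$, and $k$ is inserted next to $j$ in $\sigma$. Indeed, $w_\pi$ is the sum of $c_{j,\hat\pi}$ over all $j$ preceding $k$. Comparing these partial sums shows that locality is equivalent to the following two conditions.

**(J1)** $c_{j,\sigma}=0$ on $\{x_j\perp x_k\}$.

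**(J2)** If $\sigma,\sigma'$ differ by swapping adjacent entries $i,j$, then on $\{x_i\perp x_j\}$,

$$c_{l,\sigma}=c_{l,\sigma'}\quad(l\ne i,j),\qquad c_{i,\sigma}+c_{j,\sigma}=c_{i,\sigma'}+c_{j,\sigma'} .$$

We will split the jumps into retarded and advanced parts, in the spirit of Epstein and Glaser [10]. The splitting must preserve all relations (J2). The next lemma reduces this to linear algebra.

Let $E$ be finite-dimensional. A *system* $\mathcal C$ is a finite set of pairs $(U,\lambda)$, with $U\subset\mathbb R^m$ open and semialgebraic and $\lambda\in E^*$. Put

$$
\begin{aligned}
E_x(\mathcal C)&=\{e\in E:\lambda(e)=0\text{ for all }(U,\lambda)\in\mathcal C\text{ with }x\in U\},\\
\mathcal S'(\mathcal C)&=\{u\in\mathcal S'(\mathbb R^m)\otimes E:\lambda(u)|_U=0\text{ for all }(U,\lambda)\in\mathcal C\}.
\end{aligned}
$$

**Lemma 5.** Suppose that $\mathcal C\subset\mathcal C^\pm$ and that $E_x(\mathcal C)=E_x(\mathcal C^+)+E_x(\mathcal C^-)$ for every $x$. Then $\mathcal S'(\mathcal C)=\mathcal S'(\mathcal C^+)+\mathcal S'(\mathcal C^-)$.

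*Proof.* We use Kashiwara's theorem [11] on the sphere $\mathbb R^m\cup\{\infty\}$. The global sections of $T\mathcal Hom(\,\cdot\,,\mathcal Db)$ form an exact contravariant functor $\mathsf T$ on $\mathbb R$-constructible sheaves. For open semialgebraic $U\subset\mathbb R^m$, the space $\mathsf T(\mathbb C_U)$ consists of the restrictions to $U$ of tempered distributions. Inclusions of open sets induce the restriction maps.

Let $\mathcal F(\mathcal C)$ be the cokernel of the morphism

$$\bigoplus_{(U,\lambda)\in\mathcal C}\mathbb C_U\longrightarrow E^*\otimes\mathbb C_{\mathbb R^m}$$

given by the $\lambda$'s. Its stalk at $x\in\mathbb R^m$ is $E_x(\mathcal C)^*$, and exactness gives $\mathsf T(\mathcal F(\mathcal C))=\mathcal S'(\mathcal C)$. The hypothesis says that $\mathcal F(\mathcal C)\to\mathcal F(\mathcal C^+)\oplus\mathcal F(\mathcal C^-)$ is injective on stalks. Applying $\mathsf T$ gives the required surjection. ∎

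**Lemma 6.** The map $\partial/\partial x_k^0:\mathcal K_k\to\mathcal K_k$ is surjective.

*Proof.* It suffices to treat scalar families. On $(\mathbb R^D)^X$ modulo translations, (J1) and (J2) form a system $\mathcal C$ for the vector $(c_{j,\sigma})$. Define $\mathcal C^\pm$ by adding the conditions

$$c_{j,\sigma}=0\quad\text{on }\{x_k-x_j\notin\pm\overline V_+\}.$$

Fix a configuration $x$ and a vector $c\in E_x(\mathcal C)$. Let $N=\{j:x_k-x_j\in\overline V_+\}$. Put $c^+_{j,\sigma}=c_{j,\sigma}$ for $j\in N$, and $c^+_{j,\sigma}=0$ otherwise.

We check (J2) for $c^+$ when $x_i\perp x_j$. The first relation is clear. The second is clear if $i,j\notin N$. Suppose, say, that $i\in N$. Then $x_j-x_k\notin\overline V_+$, since otherwise $x_j-x_i\in\overline V_+$. So either $j\in N$, or $x_j\perp x_k$ and the $j$-entries of $c$ vanish. In both cases $c^+$ agrees with $c$ in its $i$- and $j$-entries, and the relation holds.

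Thus $c^+\in E_x(\mathcal C^+)$ and $c-c^+\in E_x(\mathcal C^-)$. By Lemma 5, the jumps of every element of $\mathcal K_k$ split as $c^++c^-$ with $c^\pm\in\mathcal S'(\mathcal C^\pm)$.

Integrate $c^+$ in $x_k^0$ from $-\infty$. The primitive of $c^+_{j,\sigma}$ is tempered, because it is the functional

$$\phi\longmapsto c^+_{j,\sigma}\Big(\chi(x_k^0-x_j^0)\int_{x_k^0}^\infty\phi\,dx_k^0\Big),$$

where $\chi$ is smooth, vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. This integration preserves translation invariance and support in $\{x_k-x_j\in\overline V_+\}$. It preserves (J2), because the open sets in (J2) do not involve $x_k$. Integrating $c^-$ from $+\infty$ in the same way completes the proof. ∎

We also need an algebraic lemma. Let $\mathsf P=\mathbb C[q_1,\dots,q_s]$. The Koszul complex $(\mathsf P\otimes\Lambda^\bullet,\mathbf q\wedge)$ is exact except in form degree $s$, where its cohomology is $\mathbb C$. So for $1\le p\le s-1$, the space

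$$B^p=\mathbf q\wedge(\mathsf P\otimes\Lambda^{p-1})$$

is the kernel of $\mathbf q\wedge$ on $\mathsf P\otimes\Lambda^p$. On $B^p\otimes\Lambda^\bullet$, let $\theta$ be exterior multiplication by $\mathbf q$ in the second factor.

**Lemma 7.** Let $p+m\le D$, and let $c\in B^p\otimes\Lambda^m$ be homogeneous in $\mathbf q$ with $\theta c=0$. If $p+m=D$ and $c$ has degree one, then $c\in\mathbb C\kappa$. Otherwise $c=\theta b$ with $b\in B^p\otimes\Lambda^{m-1}$ homogeneous of degree one less.

*Proof.* Write $H^m(\cdot)$ for the cohomology of $\theta$. For $p\ge2$ there is an exact sequence

$$0\to B^{p-1}\to\mathsf P\otimes\Lambda^{p-1}\to B^p\to0 .$$

Since $m\le s-1$, it gives an injection $H^m(B^p)\to H^{m+1}(B^{p-1})$. Iterating and using $B^1\cong\mathsf P$, we embed $H^m(B^p)$ in $H^{m+p-1}(\mathsf P)$. The latter is $0$ if $p+m<D$, and is $\mathbb C$ if $p+m=D$.

The identity $(1\otimes\mathbf q\wedge)\varepsilon_{p-1}=\pm(\mathbf q\wedge\otimes1)\varepsilon_{p-2}$, with $\varepsilon_{-1}=0$, shows that $\theta\kappa=0$. Nonzero coboundaries have degree at least two, because $B^p$ contains no nonzero constants. Since $\kappa\ne0$ has degree one, it spans the cohomology. ∎

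## 3. A Poincaré lemma for local families

Let $T\subset X$. Assume that for $i\in T$ the space $E_i$ consists of the spacetime $p_i$-forms, where

$$1\le p_i\le D-2,\qquad p_i+p_j\le D\quad(i\ne j\text{ in }T).$$

Write $d_i$ for the exterior derivative in $x_i$, and put $d_T=\prod_{i\in T}d_i$. A family is **$T$-closed** if $d_iw=0$ for all $i\in T$.

A pair of distinct $i,j\in T\cap I$ is **critical** if $p_i+p_j=D$. A family is **unlinked** at this pair if, whenever $\pi,\pi'$ differ by an adjacent swap of $i,j$, the difference $w_\pi-w_{\pi'}$ vanishes after smearing $(x_i,x_j)$ with any separated pair.

If $\alpha$ is local, then $d_T\alpha$ is local, $T$-closed and unlinked at every critical pair. We prove the converse when at least one variable is unconstrained.

**Proposition 8.** Let $w$ be a local, $T$-closed family that is unlinked at all critical pairs. If $T\ne X$, then $w=d_T\alpha$ for a local family $\alpha$.

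We prove this together with the following lemma, in which $T=X$ is allowed.

**Lemma 9.** Let $k\in T\cap I$. Let $w\in\mathcal K_k$ be $T$-closed and unlinked at all critical pairs not containing $k$. Then $w=d_T\alpha+r$ with $\alpha,r\in\mathcal K_k$, where the jumps of $r$ are

$$
c_{j,\sigma}=\begin{cases}L(x_k,x_j)\,v_{j,\sigma}&\text{if }\{k,j\}\text{ is critical},\\0&\text{otherwise.}\end{cases}\tag{1}
$$

Each $v_{j,\sigma}$ is a translation invariant distribution in the variables other than $x_k$, scalar in the slot $j$. If $w$ is unlinked at all critical pairs, then $r=0$.

We use induction on $|T|$, for all $X$, $I$ and $E_i$ simultaneously. Proposition 8 is trivial for $T=\emptyset$. Assume that it holds for all sets smaller than $T$.

### Proof of Lemma 9

Put $p=p_k$.

**Step 1: temporal gauge.** Let $\iota$ be contraction with the time direction in the slot $k$. Cartan's formula reads $d_k\iota+\iota d_k=\partial/\partial x_k^0$.

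The family $\iota w$ is spatial in the slot $k$ and satisfies the hypotheses of Proposition 8 for $T\setminus\{k\}$. Hence $\iota w=d_{T\setminus\{k\}}\beta$ with $\beta$ local and spatial in that slot. Replacing $\beta$ by $\beta-\beta^0$, we may assume $\beta\in\mathcal K_k$.

By Lemma 6, $\beta=\partial\alpha_1/\partial x_k^0$ with $\alpha_1\in\mathcal K_k$ and $\iota\alpha_1=0$. Put $r_1=w-d_T\alpha_1$. Then

$$\iota r_1=\iota w-d_{T\setminus\{k\}}\beta=0,\qquad
\partial r_1/\partial x_k^0=(d_k\iota+\iota d_k)r_1=0 .$$

So $r_1$ is spatial in the slot $k$ and independent of $x_k^0$. It still satisfies the hypotheses of the lemma.

**Step 2: the remainder is a contact term.** The jumps of $r_1$ are independent of $x_k^0$ and satisfy (J1). Therefore $c_{j,\sigma}$ is supported in $\{\mathbf x_k=\mathbf x_j\}$. Being tempered, it has a unique finite expansion

$$c_{j,\sigma}=\sum_\mu(\partial^\mu\delta)(\mathbf x_k-\mathbf x_j)\,u_{j,\mu,\sigma},\tag{2}$$

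with tempered, translation invariant coefficients that do not depend on $x_k$.

Consider the second relation in (J2). On $\{x_i\perp x_j\}$ we have $\mathbf x_i\neq\mathbf x_j$. There $c_{i,\sigma}-c_{i,\sigma'}$ and $c_{j,\sigma}-c_{j,\sigma'}$ have disjoint supports, so both vanish. Together with the first relation, this shows that each $u_{j,\mu}=(u_{j,\mu,\sigma})_\sigma$ is a local family in the variables $X\setminus\{k\}$.

Conversely, any local coefficient families define, through (2), jumps satisfying (J1) and (J2). We may therefore treat each $j$ separately.

**Step 3: reduction of the contact term.** Fix $j$ and put $T'=T\setminus\{k,j\}$. Let $\mathcal U$ be the space of local families in the variables $X\setminus\{k\}$ that are scalar in the slot $j$, $T'$-closed, and unlinked at all critical pairs in $T'$. This space is stable under derivatives in $x_j$. By induction, every element of $\mathcal U$ is $d_{T'}$ of a local family, since $j\notin T'$.

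The components of $u_{j,\mu}$ in the slots $k,j$ belong to $\mathcal U$. For unlinkedness, note that inserting $k$ next to $j$ never separates two adjacent entries that are both different from $j$.

Identify $\partial^\mu\delta$ with the monomial $\mathbf q^\mu$. On expressions of the form (2), $d_k$ acts as $\mathbf q\wedge$ in the slot $k$. Since $d_kr_1=0$ and $p\le s-1$, the jump $c_j=(c_{j,\sigma})_\sigma$ lies in $B^p\otimes E_j\otimes\mathcal U$.

If $j\notin T$, this already gives $c_j=d_k\gamma_j$, where $\gamma_j$ has coefficients in $\mathcal U$.

If $j\in T$, then $d_j=\bar d_j-\theta$, where $\bar d_j$ differentiates only the coefficients. Since $d_jc_j=0$, the part $c^{\rm top}$ of highest degree in $\mathbf q$ satisfies $\theta c^{\rm top}=0$. Apply Lemma 7, tensored with $\mathcal U$, to both summands of

$$E_j=\Lambda^{p_j}\oplus(dx_j^0\wedge\Lambda^{p_j-1}).$$

If the degree of $c^{\rm top}$ is at least two, we obtain $c^{\rm top}=\theta b$, where $b$ has lower degree, is $B^p$-valued in the slot $k$, and has coefficients in $\mathcal U$. Then

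$$c_j+d_jb=c_j-c^{\rm top}+\bar d_jb$$

is again a $d_j$-closed element of $B^p\otimes E_j\otimes\mathcal U$, and it has lower degree.

After finitely many steps only degree one remains. By Lemma 7, this remainder is $\kappa\otimes v_j$ with $v_j\in\mathcal U$ if $p+p_j=D$, and it is zero otherwise. Each $b$ used above is $d_k$ of an expression with coefficients in $\mathcal U$. Hence

$$c_j=d_jd_k\gamma_j+\kappa\otimes v_j ,$$

where $\gamma_j$ has coefficients in $\mathcal U$, and the last term occurs only for critical pairs.

In both cases, write $\gamma_j=d_{T'}\gamma_j'$ coefficient by coefficient, with local coefficient families. By Step 2, the $\gamma'_j$ are the jumps of some $\alpha_2\in\mathcal K_k$. Then $\alpha=\alpha_1+\alpha_2$ and $r=w-d_T\alpha$ satisfy (1).

**Step 4: small links detect the remainder.** Suppose that $w$, and hence $r$, is unlinked at the critical pair $\{k,j\}$. Take the standard pair $(f,g)$ and put

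$$\rho(y)=\int\langle L(x,y),f(x)\otimes g(y)\rangle\,dx .$$

This is a test function with $\int\rho=\ell(f,g)=1$. By unlinkedness, $v_{j,\sigma}$ vanishes when smeared with $\rho$ in $x_j$.

Translating and dilating $f$ and $g$ together gives other separated pairs. This replaces $\rho$ by a nonzero multiple of $\rho((y-y_0)/\lambda)$, for arbitrary $y_0$ and $\lambda>0$. So the convolutions of $v_{j,\sigma}$ with an approximate identity vanish, and $v_{j,\sigma}=0$. ∎

### Proof of Proposition 8

Choose $k\in T$ and $o\in X\setminus T$.

Suppose first that $k\notin I$. On tempered forms on $\mathbb R^D$ there is an operator $H$ with $dH+Hd=1$ in positive degree. It is the transpose of the usual homotopy for compactly supported forms [12, §4], which is continuous on Schwartz forms. Hence $H$ also acts on distributions that depend on further variables.

Let $H$ act in the variable $\xi=x_k-x_o$, keeping all $x_i$ with $i\ne k$ fixed. It commutes with simultaneous translations. For $i\in T\setminus\{k\}$ it commutes with $d_i$ and with smearing in $x_i$. It preserves vanishing on open sets that do not involve $\xi$.

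So $Hw$ satisfies the hypotheses for $T\setminus\{k\}$. By induction $Hw=d_{T\setminus\{k\}}\alpha$ with $\alpha$ local. Then $w=d_kHw=d_T\alpha$.

If $k\in I$, write $w=w^0+(w-w^0)$. Both terms are local, $T$-closed and unlinked at all critical pairs. The case just proved applies to $w^0$, with $I$ replaced by $I\setminus\{k\}$. Lemma 9 applies to $w-w^0$. This completes the induction. ∎

**Corollary 10.** Let $C(x,y)$ be a tempered, translation invariant biform of bidegree $(p,p')$, with $1\le p,p'\le D-2$ and $p+p'\le D$. Suppose that $C$ is closed in both variables and vanishes for $x\perp y$. Then

$$C=d_xd_yK+zL,\tag{3}$$

where $K$ is tempered, translation invariant and vanishes for $x\perp y$. Here $z\in\mathbb C$, and the last term is absent if $p+p'<D$. In particular, $C(f\otimes g)=z\,\ell(f,g)$ for all separated pairs.

*Proof.* Apply Lemma 9 with $X=I=T=\{k,j\}$, $w_{kj}=0$ and $w_{jk}=C(x_k,x_j)$. The distribution $v$ in (1) is translation invariant in a single variable, so it is constant. ∎

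## 4. Linking commutators and local potentials

### Proof of Theorem 1

The centrality argument follows [2, 3]. Apply Proposition 8 with $|T|=1$ to the Wightman families. For every field component $\Psi$, including the components of the $F_b$, it gives

$$[F_a(f),\Psi(\phi)]=0\qquad\text{if }\operatorname{supp}\phi\perp\operatorname{supp}d^\top f .$$

Let $(f,g)$ be separated. By Cartan's formula, $(\partial_\mu F_b)(g)=(\iota_\mu F_b)(d^\top g)$, so this operator commutes with $F_a(f)$. The same holds with the two fields interchanged. Hence $[F_a(f),F_b(g)]$ is unchanged when $f$ and $g$ are translated together.

This commutator therefore maps $\Omega$ to a multiple of $\Omega$. It equals its distant spacelike translates, so it commutes with all fields. By cyclicity it equals its vacuum expectation value.

Now apply Corollary 10 to $C(x,y)=\langle\Omega,[F_a(x),F_b(y)]\Omega\rangle$. Hermiticity makes $z$ purely imaginary. ∎

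### Proof of Theorem 2

If local potentials exist, then for every separated pair

$$\langle\Omega,[F_a(f),F_b(g)]\Omega\rangle=\langle\widetilde\Omega,[A_a(d^\top f),A_b(d^\top g)]\widetilde\Omega\rangle=0 .$$

The standard pair gives $Z=0$.

Conversely, let $Z=0$. Take a finite list of fields, with repetitions allowed, and let $w$ be its Wightman family. Let $T$ be the set of variables carrying one of the $F_a$. The degree conditions of Section 3 hold because $p_a\le D/2$. By Theorem 1, $w$ is unlinked at all critical pairs. We claim that

$$w=d_T\alpha\quad\text{for a local family }\alpha.\tag{4}$$

If $T\ne X$, this is Proposition 8.

Suppose that $T=X$. For $k\in I$, Lemma 9 shows that $w-w^0$ is $d_T$ of a local family. We may thus replace $w$ by $w^0$ and remove $k$ from $I$. Repeating this, we reach $I=\emptyset$. What remains is a single Wightman function $W$, and we need a tempered, translation invariant solution of $d_T\alpha=W$. If $|X|=1$, then $W=0$, so assume $|X|\ge2$.

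We use Malgrange's theorem that $\mathcal S'(\mathbb R^m)$ is an injective module over the constant coefficient differential operators [13]. Explicitly, a system $P\alpha=W$ has a tempered solution if and only if $YW=0$ for every row $Y$ of such operators with $YP=0$. We apply this to $P=d_T$ on $(\mathbb R^D)^X$ modulo translations.

Let $Yd_T=0$. For all $k$ and $\mu$, Cartan's formula and Proposition 8 for $T\setminus\{k\}$ give

$$\partial W/\partial x_k^\mu=d_k(\iota_{k,\mu}W)=d_T\beta_{k,\mu}$$

with $\beta_{k,\mu}$ translation invariant. So all first derivatives of $YW$ vanish, and $YW$ is a constant $c$.

Smear $YW$ with a product of test functions of integral one, and translate the test function of the rightmost field by $y$. This expresses $c$ as a finite sum of terms $\langle\psi,U(y)\psi'\rangle$, where $U$ is the translation representation. Each $\psi'$ is orthogonal to $\Omega$, because the one-point functions of the $F_a$ vanish. Averaging over $y$, the mean ergodic theorem gives $c=0$. This proves (4).

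It remains to assemble these solutions. For each finite multiset of fields, fix one list and one solution $\alpha$. Consider the permutations of variables that carry the same field, together with the antilinear involution that conjugates a family and reverses all orderings. They generate a finite group. This group fixes $w$, preserves locality and commutes with $d_T$. By averaging we may assume that it fixes $\alpha$.

The $\alpha_\pi$ then define a normalized linear functional $\widetilde W$ on the tensor algebra of test functions for the symbols $A_a,\widetilde\Phi$. This functional is tempered, hermitian, translation invariant and local.

Divide the tensor algebra by the radical of the hermitian form $\langle u,v\rangle=\widetilde W(u^*v)$. Let the fields act by left multiplication, and let $\widetilde\Omega$ be the class of $1$. This algebraic part of the Wightman reconstruction [9] does not use positivity. Locality and translation invariance of $\widetilde W$ give properties 1 and 2 of the definition, and (4) gives property 3. ∎

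**Remark (positivity cannot be required).** Suppose that $F_a$, with $p_a\ge2$, has a local potential on a space with a positive form. Let $G$ be a closed $(D-p_a)$-form among the fields $\Phi$. The vectors $d\widetilde G(\phi)\widetilde\Omega$ have norm zero, so $\langle\widetilde\Omega,[A_a(x),\widetilde G(y)]\widetilde\Omega\rangle$ is closed in $y$. By Proposition 8, it is $d_y$ of a kernel that vanishes for $x\perp y$. Hence all causal commutators of $F_a$ with $G$ vanish. This is false for the free Maxwell field and its dual, in agreement with Strocchi's no-go theorem [14].

## 5. Counting massless states

Write the commutator function as

$$C_{ab}(x)=\langle\Omega,[F_a(x),F_b(0)]\Omega\rangle=\int e^{-iq\cdot x}\,d\rho_{ab}(q).$$

Here $\rho_{ab}$ is a tempered measure on $\overline V_+\cup(-\overline V_+)$ with no atom at $0$. Let $C^0_{ab}$ be the contribution of $\{q^2=0\}$. We also regard these distributions as kernels depending on $x-y$.

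**Lemma 11.** The kernel $C^0_{ab}$ is closed in both variables and vanishes at spacelike separation. If $p_a+p_b=D$, its constant in (3) is $z=iZ_{ab}$.

*Proof.* We use Dyson's device of an extra variable [15], which also underlies [3, §4]. Drop the indices and put

$$C_\tau(x)=\int e^{-iq\cdot x}\cos\big(\tau\sqrt{q^2}\big)\,d\rho(q).$$

Each $C_\tau$ is closed in both variables. It is even in $\tau$ and satisfies $\partial_\tau^2C_\tau=\Box C_\tau$. By dominated convergence, $C^0$ is the limit of the averages of $C_\tau$ over $0\le\tau\le\tau_0$ as $\tau_0\to\infty$.

We show that $C_\tau$ vanishes on each wedge $\mathcal W=\{\mathbf n\cdot\mathbf x>|x^0|+\epsilon\}$, where $|\mathbf n|=1$ and $\epsilon>0$. Convolve in $x$ with a test function of sufficiently small support. This gives a smooth solution $u(x,\tau)$ of the wave equation in $D+1$ dimensions, with $u=\partial_\tau u=0$ on $\mathcal W\times\{0\}$. By Holmgren's theorem, $u$ vanishes near $\mathcal W\times\{0\}$.

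A solution of the wave equation that vanishes near a timelike segment vanishes in the double cone spanned by that segment [16]. Given $x\in\mathcal W$ and a small $\eta>0$, the points $x+(\pm t,(t-\eta)\mathbf n)$ lie in $\mathcal W$ for all $t>0$. For large $t$, their double cone in $\mathbb R^{D+1}$ contains any given point $(x,\tau)$. So $u=0$ on $\mathcal W\times\mathbb R$. Hence $C_\tau$ and $C^0$ vanish at spacelike separation.

Finally, let $p_a+p_b=D$ and let $(f,g)$ be the standard pair. The pair $(\Box f,g)$ is separated. Also $\ell(\Box f,g)=0$, since $\ell(f,g)$ is constant under small translations of $f$. By Corollary 10,

$$\partial_\tau^2\,C_\tau(f\otimes g)=C_\tau(\Box f\otimes g)=0 .$$

An even affine function is constant. Averaging gives $C^0(f\otimes g)=C(f\otimes g)=iZ_{ab}$. ∎

### Proof of Theorem 3

**The form of the measure.** Write

$$\langle\Omega,\mathbf F(x)\Pi_0\mathbf F(0)^{\mathsf T}\Omega\rangle=\int e^{-i|\mathbf q|x^0+i\mathbf q\cdot\mathbf x}\,d\mu(\mathbf q),$$

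where $\mu$ is a tempered, positive semidefinite matrix measure with no atom at $0$. Let $\check\mu$ be the transpose of $\mu$, reflected by $\mathbf q\mapsto-\mathbf q$.

By Lemma 11, the Cauchy data of $C^0$ at $x^0=0$ are supported at $\mathbf x=0$. Their Fourier transforms are therefore polynomials:

$$\mu-\check\mu=(2\pi)^{-s}S\,d\mathbf q,\qquad |\mathbf q|(\mu+\check\mu)=(2\pi)^{-s}R\,d\mathbf q .$$

This gives the stated formula for $\mu$. Since $\mu$ and $\check\mu$ are positive, $R$ and $S$ are hermitian and

$$R(\mathbf q)\pm|\mathbf q|S(\mathbf q)\ge0 .\tag{5}$$

The spatial components of $d_xC^0=0$ give $\mathbf q\wedge S(\mathbf q)=\mathbf q\wedge R(\mathbf q)=0$ in the first index. All form degrees are at most $s-1$, so $S(0)=R(0)=0$. Since $R\ge0$, it follows that $R=O(|\mathbf q|^2)$. Hence the limits $\zeta_a$ exist.

**The linear part of $S$.** Let $S^{(1)}$ be the homogeneous part of $S$ of degree one. The spatial Fourier transform of the spatial components of $C^0$ is

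$$\cos(|\mathbf q|x^0)\,S(\mathbf q)-i\,\frac{\sin(|\mathbf q|x^0)}{|\mathbf q|}\,R(\mathbf q).$$

Smear this in $x^0$ with an even, compactly supported test function of integral one. The result is $S^{(1)}(\mathbf q)+O(|\mathbf q|^2)$.

For $p_a+p_b\le D$ we can also compute it from (3). After smearing in time, $K$ has compact spatial support, so its Fourier transform is smooth. The spatial components of $d_xd_yK$ contain two spatial derivatives and so contribute $O(|\mathbf q|^2)$. By Lemma 11, the remaining term contributes $iZ_{ab}\kappa(i\mathbf q)$. Thus

$$S^{(1)}_{ab}(\mathbf q)=\begin{cases}-Z_{ab}\,\kappa(\mathbf q),&p_a+p_b=D,\\0,&p_a+p_b<D.\end{cases}\tag{6}$$

In an oriented orthonormal frame with $e^1=\mathbf n$,

$$\kappa(\mathbf n)=\sum_{M\subset\{2,\dots,s\},\ |M|=p_a-1}(e^1\wedge e^M)\otimes *e^M .\tag{7}$$

So $\kappa(\mathbf n)$ is a partial isometry of rank $\nu$.

**Proof of (a).** If $p=D/2$, then $S^{(1)}(\mathbf n)=-Z\otimes\kappa(\mathbf n)$. If $p<D/2$, split $S^{(1)}(\mathbf n)$ into four blocks according to form degree. By (6), the $(p,p)$ block vanishes, so the rank is at least the sum of the ranks of the two off-diagonal blocks. In both cases

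$$\operatorname{rank}S^{(1)}(\mathbf n)\ge\nu\operatorname{rank}Z .$$

The matrix $S^{(1)}(\mathbf n)$ is hermitian and odd in $\mathbf n$. After replacing $\mathbf n$ by $-\mathbf n$ if necessary, it has at least $\frac\nu2\operatorname{rank}Z$ positive eigenvalues. The same holds for $S(\lambda\mathbf n)$ for small $\lambda>0$.

By (5), $Q\ge2|\mathbf q|S$. Hence $Q(\lambda\mathbf n)$ has rank at least $\frac\nu2\operatorname{rank}Z$. The minors of $Q$ are real analytic on the connected set $\mathbb R^s\setminus\{0\}$, so this bound holds almost everywhere.

The closed span of the vectors $\Pi_0\mathbf F(\phi)\Omega$ is the $L^2$ space of the matrix measure $\mu$. This is a direct integral over the light cone with fibre dimension $\operatorname{rank}Q(\mathbf q)$, which proves (a).

**Proof of (b).** Apply the Cauchy–Schwarz inequality to the two positive matrices in (5) and add the results. This gives

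$$|\mathbf q|\,|\langle u,S(\mathbf q)v\rangle|\le\langle u,R(\mathbf q)u\rangle^{1/2}\langle v,R(\mathbf q)v\rangle^{1/2}.$$

Let $p_a+p_b=D$; otherwise there is nothing to prove. Take $u=e^1\wedge e^M$ in the block $a$ and $v=*e^M$ in the block $b$. Sum over the $\nu$ sets $M$ in (7). The sum of the right-hand sides is at most $(\operatorname{tr}R_{aa}\operatorname{tr}R_{bb})^{1/2}$.

Put $\mathbf q=\lambda\mathbf n$, divide by $\lambda^2$, and let $\lambda\downarrow0$. By (6) we obtain $\nu|Z_{ab}|\le\nu(\zeta_a\zeta_b)^{1/2}$.

**Sharpness.** Take $m$ independent, canonically normalized free Maxwell field strengths of degree $p$, together with their Hodge duals. By (6) and the canonical equal-time commutators, $|Z_{ab}|=1$ for a field and its dual, and all other entries vanish. Thus $\operatorname{rank}Z=2m$, and there are exactly $m\nu$ massless polarizations. Each $R_{aa}(\mathbf q)$ is $|\mathbf q|^2$ times a projection of rank $\nu$, so $\zeta_a=1$. Equality holds in (a), and in (b) for each dual pair. ∎

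### Proof of Corollary 4

Since $\ell$ is symmetric, Theorem 1 shows that $Z$ is antisymmetric. Theorem 3 with $\nu=2$ gives at least $2m$ massless polarizations.

Apply Theorem 2 to a basis of a subspace of linear combinations, counting all the original fields among the $\Phi$. Local potentials exist exactly when the subspace is isotropic for $Z$. An antisymmetric form of rank $2m$ on $\mathbb R^N$ has maximal isotropic subspaces of dimension $N-m$, and every line is isotropic. ∎
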